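\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}

\title[Contractible cones and shortcuts]{Contractible asymptotic cones of graphs of abelian groups and the strong shortcut property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when all asymptotic cones of a finite graph of finitely generated virtually abelian groups are simply connected, and show that they are then absolute retracts. For virtually cyclic edge groups this happens exactly when the group is balanced. In particular, every asymptotic cone of every Brady--Bridson snowflake group $G_{p,q}$ is contractible. We further show that $G_{p,q}$ is strongly shortcut if and only if $p\leq q$, and we give a group with quadratic Dehn function that is not strongly shortcut. These results answer three questions of Cashen, Hoda, and Woodhouse.
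\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hoda's \emph{strong shortcut property} \cite{Hod22,Hod24} is a weak form of nonpositive curvature. A space has it if every long loop can be cut, by a single chord, into two loops that are shorter by a definite factor. A group is \emph{strongly shortcut} if at least one of its Cayley graphs has the property. Examples include:
\begin{itemize}
\item hyperbolic groups and Coxeter groups \cite{Hod22};
\item $\CAT(0)$ groups \cite{Hod24};
\item hierarchically hyperbolic groups \cite{HHP}.
\end{itemize}
A graph fails to have the property precisely when one of its asymptotic cones contains an isometrically embedded circle, and all cones of a strongly shortcut group are simply connected \cite{Hod24}.

A test case for the converse of the last statement is provided by the \emph{snowflake groups} of Brady and Bridson \cite{BB}, defined for positive integers $p,q$ by:
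\[G_{p,q}:=\langle a,b,s,t\mid [a,b]=1,\ sa^qs^{-1}=a^pb,\ ta^qt^{-1}=a^pb^{-1}\rangle\]
For $p>q$ the Dehn function is $n^{2\alpha}$, where $\alpha:=\log_2(2p/q)$. Cashen, Hoda, and Woodhouse \cite{CHW} proved that when $q=1$ and $p\geq3$ all asymptotic cones of $G_{p,q}$ are simply connected, while one particular Cayley graph is not strongly shortcut. They asked \cite[Section~9, Questions 1, 2, and 7]{CHW} whether these groups are strongly shortcut, whether simple connectivity of all cones implies that a group is strongly shortcut, and whether the cones are simply connected for all $p$ and $q$. Hoda and Riley \cite{HR} later showed that the choice of Cayley graph matters, even for the strongly shortcut group $F_2\times F_2$.

Following Wise \cite{Wis}, call a group \emph{balanced} if $ga^mg^{-1}=a^n$, with $a$ of infinite order, implies $|m|=|n|$. We prove three theorems.

\begin{theorem*}[Theorem~\ref{thm:main}]
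Let $G$ be the fundamental group of a finite graph of finitely generated virtually abelian groups. Fix a finite generating set $S$ and a finite index free abelian subgroup of each vertex group. The following are equivalent.
\begin{enumerate}
\item Every asymptotic cone of $G$ is simply connected.
\item Every asymptotic cone of $G$ is an absolute retract, and so is contractible.
\item There are $k\geq2$ and $B$ such that $|g^k|_S\geq2|g|_S-B$ for every element $g$ of the chosen subgroups.
\end{enumerate}
If the edge groups are virtually cyclic, these are also equivalent to each of:
\begin{enumerate}\setcounter{enumi}{3}
\item $G$ is balanced.
\item Some asymptotic cone of $G$ is simply connected.
\item The Dehn function of $G$ is bounded by a polynomial.
\end{enumerate}
\end{theorem*}

This settles the matter for all \emph{tubular groups}, that is, finite graphs of $\Z^2$'s with edge groups $\Z$. In particular, every cone of every $G_{p,q}$ is contractible, and so is every cone of the more general snowflake groups $G_{r,P}$ of \cite{BBFS}.

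\begin{theorem*}[Theorems~\ref{thm:circles} and \ref{thm:shortcut}]
The group $G_{p,q}$ is strongly shortcut if and only if $p\leq q$. If $p>q$ then, for every finite generating set, every asymptotic cone contains isometrically embedded circles of all lengths.
\end{theorem*}

\begin{theorem*}[Corollary~\ref{cor:quadratic}]
The following group has quadratic Dehn function and contractible asymptotic cones, but is not strongly shortcut:
\[\Gamma:=\langle a,b,s,t,u\mid [a,b]=1,\ sas^{-1}=ab,\ tat^{-1}=ab^{-1},\ uau^{-1}=b\rangle\]
\end{theorem*}

So the first two questions above have negative answers and the third has a positive answer. We know of no earlier example of a group that has simply connected cones and is not strongly shortcut. On the positive side, $G_{1,1}$ is Gersten's free-by-cyclic group, which is not $\CAT(0)$ \cite{Ger94} but turns out to be strongly shortcut.

\subsubsection*{The idea of the proof that asymptotic cones are contractible}
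The proof in \cite{CHW} subdivides loops after a close study of almost geodesic paths. We use the affine structure of the vertex spaces instead. These spaces may be badly distorted, but convex combinations in them always respect the metric of $G$ up to a constant factor. Condition (3) says that a convex combination also depends continuously on its weights, at the scale of the cone. This allows us to imitate Dugundji's extension formula \cite{Dug} and retract a Banach space onto the cone.

\subsubsection*{Where is the difficulty?}
Points can be averaged only if they lie in a common vertex space, and a small ball in the cone meets a great many vertex spaces. We move nearby points into a common one by flowing towards an end of the Bass--Serre tree. One step in the tree can move a point a macroscopic distance, so the stopping time must be chosen with care.

\subsubsection*{The plan of the paper}
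Section~\ref{sec:prelim} fixes notation and a model space, whose convexity properties are proved in Section~\ref{sec:flats}. Section~\ref{sec:shortcut} contains the results on the strong shortcut property. Section~\ref{sec:idea} outlines the proof of the main theorem. Section~\ref{sec:tame} relates condition (3) to the other conditions, Section~\ref{sec:retract} constructs the retractions, and Section~\ref{sec:closing} assembles the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotic cones}
Given a pointed metric space $(X,o)$, a non-principal ultrafilter $\omega$, and scaling constants $s_n\to\infty$, the \emph{asymptotic cone} is the metric quotient of the set of sequences $(x_n)$ with $d(o,x_n)=O(s_n)$, under the pseudometric $\lim_\omega d(x_n,y_n)/s_n$. Cones are complete, and quasi-isometric spaces have biLipschitz equivalent cones. ``Almost every $n$'' refers to $\omega$.

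If all cones of a group are simply connected then it has a polynomially bounded Dehn function \cite[5.F]{Gro}, \cite{Pap}. The converse holds for quadratic Dehn functions \cite{Pap}, but not in general \cite{Bri,OS}. Cones of amalgams and HNN extensions are studied by Kent \cite{Ken}, and connectedness of the image of a subgroup in a cone, which is close in spirit to condition (3), by Jarnevic \cite{Jar}.

A retract of a normed space is an absolute retract \cite{Dug}. Every metric space $Y$ embeds isometrically in the Banach space $\ell^\infty(Y)$.

\begin{thm}[Hoda \cite{Hod24}]\label{thm:hoda}
A finitely generated group is strongly shortcut if and only if it has a Cayley graph none of whose asymptotic cones contains an isometrically embedded circle. This holds if the group acts metrically properly and coboundedly on a length space with the same property, and in particular if the group is $\CAT(0)$.
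\end{thm}

Here circles carry their length metric.

\subsection{The model space}\label{sec:model}
Let $G$ be the fundamental group of a finite graph of finitely generated virtually abelian groups, with Bass--Serre tree $T$. Edges are oriented, $\bar e$ is the reverse of $e$, and an edge \emph{at} $v$ is one that starts at $v$.

By the Bieberbach theorems, a finitely generated virtually abelian group acts properly and cocompactly on a Euclidean space, the action is unique up to affine conjugacy, and each subgroup acts cocompactly on an affine subspace. We can therefore choose, $G$--equivariantly:
\begin{itemize}
\item for each vertex $v$, a Euclidean space $X_v$, called a \emph{flat}, on which $G_v$ acts properly and cocompactly by isometries;
\item for each edge $e$ at $v$, an affine subspace $X_e\subset X_v$, called a \emph{wall}, on which $G_e$ acts cocompactly;
\item affine bijections $\phi_e\colon X_e\to X_{\bar e}$ with $\phi_{\bar e}=\phi_e^{-1}$.
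\end{itemize}
Form $X$ from the disjoint union of the flats by joining each $x\in X_e$ to $\phi_e(x)$ by a unit interval, called a \emph{rung}. A \emph{path} is a finite concatenation of rungs and straight segments in flats. With the resulting length metric $d$, the action of $G$ on $X$ is metrically proper and cobounded, so $X$ is quasi-isometric to $G$.

Let $V_e\subset V_v$ be the vector spaces underlying $X_e\subset X_v$, with Euclidean norm $\|\cdot\|$. Affine maps act on vectors through their linear parts. Finite index abelian subgroups of $G_v$ act by translations, and we write $\Lambda_v\subset V_v$ for the lattice of all translations coming from $G_v$.

A path from $x$ to $y$, both in $X_v$, has \emph{displacement} $y-x\in V_v$. Adapting a term from \cite{CHW}, we call it an \emph{$e$--escape} if it begins and ends with rungs over $e$ and meets $X_v$ only at its endpoints. Deleting these two rungs leaves the \emph{interior} of the escape, whose displacement is $\phi_e(y-x)$. Every path with endpoints in $X_v$ is a concatenation of segments in $X_v$ and escapes.

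\section{Flats and their distortion}\label{sec:flats}

\subsection{Convexity}
For $w\in V_v$ put $|w|:=\sup_{x\in X_v}d(x,x+w)$. This function is even, subadditive, and $G$--invariant, and $|w|\leq\|w\|$. Since $\Lambda_v$ is cocompact, there is a constant $\kappa$ with $|w|\leq d(x,x+w)+\kappa$ for all $x$ and $w$. Hence:
\begin{equation}\label{eq:cross}
|w|\leq|\phi_ew|+\kappa+2\qquad\text{for }w\in V_e
\end{equation}

\begin{lemma}\label{lem:scaling}
There is $C_0\geq1$ such that if a path of length $\ell$ has endpoints in a flat and displacement $w$, then $\|w\|\leq C_0^\ell\,\ell$, and $|\lambda w|\leq C_0\ell$ whenever $|\lambda|\leq1$.
\end{lemma}
\begin{proof}
Choose $C_0\geq1+\kappa$ exceeding the operator norms of all the $\phi_e$. We show by induction on the number $k$ of rungs that $\|w\|\leq C_0^k\ell$ and $|\lambda w|\leq\ell+\kappa k/2$. This is clear for a segment. For an escape, apply the induction hypothesis to the interior and use \eqref{eq:cross}. The general case follows by subadditivity. Finally, $k\leq\ell$.
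\end{proof}

In particular, $\|w\|\leq C_0^{|w|}|w|$, and $|\lambda w|\leq C_0\,d(x,x+w)\leq C_0|w|$ for $|\lambda|\leq1$.

\begin{lemma}[Convexity]\label{lem:convex}
There is $C_1$ such that for all vertices $v,v'$, all finite families $x_i\in X_v$ and $y_i\in X_{v'}$, and all weights $\lambda_i\geq0$ with sum $1$:
\[d\Bigl(\sum_i\lambda_ix_i,\sum_i\lambda_iy_i\Bigr)\leq C_1\max_id(x_i,y_i)\]
\end{lemma}
\begin{proof}
Let $r$ bound the dimensions of the flats. By Carath\'eodory's theorem in $X_v\times X_{v'}$, we may assume there are at most $2r+1$ indices $i$. Let $v=v_0,\dots,v_k=v'$ be the geodesic in $T$, and let $\gamma_i$ be any path from $x_i$ to $y_i$, of length $\ell_i$. Remove from $\gamma_i$ its first rung over each edge of the geodesic. This leaves subpaths with endpoints in $X_{v_0},\dots,X_{v_k}$, with displacements $w_{i,0},\dots,w_{i,k}$.

The maps $\phi_e$ are affine, so a convex combination of rungs over one edge is again a rung. By Lemma~\ref{lem:scaling}, the distance in the statement is thus at most
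\[k+\sum_j\Bigl|\sum_i\lambda_iw_{i,j}\Bigr|\leq k+C_0\sum_i(\ell_i-k)\leq C_0\sum_i\ell_i.\]
Take $C_1:=(2r+1)C_0$.
\end{proof}

\subsection{Tameness}
\begin{definition}
A family of paths, each with its endpoints in a flat, is \emph{tame} if for every $\eps>0$ there is $\lambda_0>0$ such that $|\lambda w|\leq\eps\ell$ whenever $|\lambda|\leq\lambda_0$ and some member of the family has length $\ell$ and displacement $w$. An edge $e$ is \emph{tame} if the family of $e$--escapes is. The space $X$ is \emph{tame} if the family of all such paths is.
\end{definition}

\begin{remark}\label{rem:tame}
It is enough to obtain $|\lambda w|\leq\eps\ell+B$ with $B$ depending on $\eps$, because for $\ell\leq B/\eps$ we have $|\lambda w|\leq|\lambda|C_0^{B/\eps}\ell$. Also, segments form a tame family and there are finitely many orbits of edges, so $X$ is tame if all edges are.
\end{remark}

If $X$ is tame then there is a non-decreasing function $\eta\colon[0,1]\to[0,C_0]$, tending to $\eta(0)=0$ at $0$, such that for $x,y$ in a common flat and $|\lambda|\leq1$:
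\begin{equation}\label{eq:eta}
|\lambda(y-x)|\leq\eta(|\lambda|)\,d(x,y)
\end{equation}

\begin{lemma}\label{lem:growth}
The space $X$ is tame if and only if condition (3) of the main theorem holds. In particular, that condition does not depend on the choices made in it.
\end{lemma}
\begin{proof}
An element $g$ of one of the chosen subgroups translates its flat by a vector $w_g$, and $|g|_S$ and $|w_g|$ agree up to multiplicative and additive constants. If $X$ is tame then $|w_g|\leq\eta(1/k)|kw_g|$, which gives (3) for large $k$.

Conversely, iterating (3) gives $|g|_S\leq2^{-j}|g^{k^j}|_S+B$. Given $w$, choose $g$ with $w_g$ boundedly close to $k^{-j}w$. We get $|k^{-j}w|\leq C2^{-j}|w|+B_j$, where $C$ does not depend on $j$. By Lemma~\ref{lem:scaling}, $C_0$ times this bound holds for $|\lambda w|$ whenever $|\lambda|\leq k^{-j}$. Now apply Remark~\ref{rem:tame}.
\end{proof}

\section{Snowflake groups and the strong shortcut property}\label{sec:shortcut}

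In this section $G$ is either $G_{p,q}$ or $\Gamma$. For $\Gamma$ we set $p=q=1$. Put $z:=a^q$, $x:=a^pb$, and $y:=a^pb^{-1}$, so that $szs^{-1}=x$ and $tzt^{-1}=y$. We identify $H:=\langle a,b\rangle$ with $\Z^2\subset\R^2$, and write vectors additively. Then $x+y=Lz$, where $L:=2p/q=2^\alpha$.

\subsection{Lengths of elements of $H$}
Changing the generating set turns out to have little effect on the shape of the metric on $H$.

\begin{proposition}\label{prop:profile}
Let $G$ be $\Gamma$, or $G_{p,q}$ with $p>q$, and let $S$ be any finite generating set. There is a continuous even function $f$ on $\R$, comparable to $|\theta|^{1/\alpha}$ and satisfying $f(L\theta)=2f(\theta)$, such that the function $\Phi(\xi x+\zeta y):=f(\xi)+f(\zeta)$ satisfies $|h|_S/\Phi(h)\to1$ as $h\to\infty$ in $H$.
\end{proposition}
\begin{proof}
By Britton's lemma, a word in the standard generators that represents an element of $H$ is a concatenation of letters $a^{\pm1},b^{\pm1}$ and \emph{escapes}. These are subwords $cwc^{-1}$, where $c$ is a stable letter or its inverse and $w$ represents an element of the corresponding edge group.

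The function $\Psi(\xi x+\zeta y):=|\xi|^{1/\alpha}+|\zeta|^{1/\alpha}$ is subadditive, and equals $|\theta|^{1/\alpha}$ on each of $\theta x$, $\theta y$, and $\theta z$. In the case of $\Gamma$ it has this value on $\theta b$ too. Induction on the length of a word therefore gives $\Psi(h)=O(|h|_S)$, as in \cite{BB}. Thus:
\begin{equation}\label{eq:distortion}
\|h\|=O(|h|_S^\alpha)\qquad\text{for }h\in H
\end{equation}
Choose $A$ with $|h|_S\leq A\|h\|$ on $H$, and extend $|\cdot|_S$ to $\R^2$ by $N(w):=\min_{h\in H}(|h|_S+A\|w-h\|)$. This function is even, subadditive, and $A$--Lipschitz.

First let $G=\Gamma$. By subadditivity $N(kw)/k$ converges as $k\to\infty$. The convergence is uniform on compact sets, because these functions are $A$--Lipschitz, and the limit is a norm by \eqref{eq:distortion}. It takes a common value $c$ on the conjugate elements $a,b,x,y$. These and their inverses are the corners and edge midpoints of a square, so by convexity the norm equals $c$ on the whole boundary of the square. Hence it is $c(|\xi|+|\zeta|)$, and we take $f(\theta):=c|\theta|$.

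Now let $p>q$, so that $\alpha>1$. Put $g(\theta):=N(\theta z)$. By conjugacy, $N(\theta x)$ and $N(\theta y)$ are $g(\theta)+O(1)$. So $g(L\theta)\leq2g(\theta)+B$ for some $B$, and the sequence $2^{-k}(g(L^k\theta)+B)$ is non-increasing. Its limit $f(\theta)$ is even and subadditive and satisfies $f(L\theta)=2f(\theta)$. On $[1,L]$ it is bounded above, and bounded away from zero by \eqref{eq:distortion}. It is therefore comparable to $|\theta|^{1/\alpha}$, and continuous by subadditivity. Dini's theorem on $[1,L]$ gives $g(\theta)/f(\theta)\to1$ as $\theta\to\infty$.

It follows that $|h|_S\leq(1+o(1))\Phi(h)$. Since $\Phi(\theta x)=\Phi(\theta y)=\Phi(\theta z)=f(\theta)$, it also follows that for each $\eps>0$:
\begin{equation}\label{eq:lines}
\Phi(h)\leq(1+\eps)|h|_S+O_\eps(1)\qquad\text{for }h\in\langle x\rangle\cup\langle y\rangle\cup\langle z\rangle
\end{equation}

For the remaining inequality, take a geodesic $S$--word of length $n$ for $h\in H$, and replace each letter by a fixed word in the standard generators. Decompose the result into letters and escapes, of lengths $\ell_i$, representing elements $h_i\in H$. We have $\sum\ell_i=O(n)$. Call a piece \emph{long} if $\ell_i>\sqrt n$. The long pieces are escapes, and there are $O(\sqrt n)$ of them. Their endpoints lie, in order, within bounded distance of vertices of the geodesic, so $\sum_{\rm long}|h_i|_S\leq n+O(\sqrt n)$. For the other pieces, \eqref{eq:distortion} gives
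\[\Bigl\|\sum_{\rm short}h_i\Bigr\|=O\Bigl(\sum_{\rm short}\ell_i^\alpha\Bigr)=O\bigl(n^{(\alpha+1)/2}\bigr)=o(n^\alpha),\]
so the value of $\Phi$ on their sum is $o(n)$. By \eqref{eq:lines} and subadditivity, $\Phi(h)\leq(1+\eps)n+o(n)$.
\end{proof}

\subsection{Snowflake loops}
The loops below are those of \cite{BB}. The induction on antipodal points is modelled on \cite[Section~4]{CHW}, with Proposition~\ref{prop:profile} in place of an exact description of geodesics.

\begin{thm}\label{thm:circles}
Let $G$ be $\Gamma$, or $G_{p,q}$ with $p>q$. For every finite generating set, every asymptotic cone of $G$ contains isometrically embedded circles of all lengths. Hence $G$ is not strongly shortcut.
\end{thm}
\begin{proof}
Let $d$ be the word metric of $S$. For real $\theta>0$ write $x^\theta$ for $x^{\lfloor\theta\rfloor}$, and likewise for $y$ and $z$. Put $\theta':=\theta/L$. Define $P_\theta(\tau),Q_\theta(\tau)\in G$ for dyadic $\tau\in[0,1]$ as follows. Both are $1$ at $\tau=0$ and $z^\theta$ at $\tau=1$, and:
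\begin{align*}
P_\theta(\tau)&:=s\,P_{\theta'}(2\tau)&Q_\theta(\tau)&:=t\,Q_{\theta'}(2\tau)&&\text{for }0<\tau\leq\tfrac12\\
P_\theta(\tau)&:=x^{\theta'}t\,P_{\theta'}(2\tau-1)&Q_\theta(\tau)&:=y^{\theta'}s\,Q_{\theta'}(2\tau-1)&&\text{for }\tfrac12<\tau<1
\end{align*}
By the defining relations, each formula remains valid up to bounded distance at both ends of its interval.

Fix $k$ and let $\theta\to\infty$. If $\tau,\tau'$ are consecutive multiples of $2^{-k}$, then induction on $k$ gives
\begin{equation}\label{eq:upper}
d(P_\theta(\tau),P_\theta(\tau'))=|z^{\theta/L^k}|_S+O(k)=(2^{-k}+o(1))f(\theta),
\end{equation}
and the same holds for $Q_\theta$. We claim that for every multiple $\tau$ of $2^{-k}$:
\begin{equation}\label{eq:lower}
d(P_\theta(\tau),Q_\theta(1-\tau))\geq(1-o(1))f(\theta)
\end{equation}
For $k=0$ this is Proposition~\ref{prop:profile}. Let $k\geq1$ and $\tau\leq\frac12$; for $\tau\geq\frac12$ exchange the roles of $x,s,P$ and $y,t,Q$. Up to bounded distance the two points are $sP$ and $y^{\theta'}sQ$, where $P:=P_{\theta'}(2\tau)$ and $Q:=Q_{\theta'}(1-2\tau)$.

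Both $P$ and $Q$ are products of elements of $H$ and positive stable letters. So in the Bass--Serre tree the two points lie beyond the edges from $H$ to $sH$ and from $H$ to $y^{\theta'}sH$, and these edges are distinct for large $\theta$. An $S$--geodesic between the points therefore passes boundedly close to some $x^i$ and then to some $y^{\theta'}x^j$. Thus:
\[d(sP,y^{\theta'}sQ)\geq d(sP,x^i)+|x^{j-i}y^{\theta'}|_S+d(x^j,sQ)-O(1)\]
The left side is $O(f(\theta))$ by \eqref{eq:upper}. So Proposition~\ref{prop:profile} shows that the middle term on the right is $d(x^i,x^j)+f(\theta')+o(f(\theta))$. By the triangle inequality and the induction hypothesis, the right side is at least
\[d(P,Q)+f(\theta')-o(f(\theta))\geq2f(\theta')-o(f(\theta)).\]
This proves \eqref{eq:lower}.

Given a scaling sequence and $r>0$, choose $\theta_n$ with $f(\theta_n)=rs_n$. Following $P_{\theta_n}$ and then $Q_{\theta_n}$ in reverse defines a map to the cone from the dyadic points of a circle of length $2r$. It is $1$--Lipschitz by \eqref{eq:upper}, so it extends to the circle. By \eqref{eq:lower} it preserves the distance between antipodal points. Any two points of the circle lie on a geodesic between antipodal points, so the map is an isometric embedding. The last statement follows from Theorem~\ref{thm:hoda}.
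\end{proof}

\subsection{The remaining snowflake groups}
Suppose $p=q$. Choose coordinates $(\xi,\zeta)$ on $\R^2$ in which $z=(1,0)$, $x=(1,1)$, and $y=(1,-1)$. Put $\delta:=1/100$. Build $X$ as in Section~\ref{sec:model}, but give the flats the norm:
\[\|(\xi,\zeta)\|:=(1-\delta)|\xi|+\delta\max\{|\xi|,|\zeta|\}\]
On walls this norm is $|\xi|$, so the maps $\phi_e$ are isometries. Replacing innermost escapes by segments shortens a path, so flats are isometrically embedded in $X$.

\begin{lemma}\label{lem:narrow}
Let $\sigma$ be a path of length $\ell$ between points $A_0,A_1$ of a wall. Every point of $\sigma$ is within $\ell-(1-2\delta)\|A_1-A_0\|$ of the segment $[A_0,A_1]$.
\end{lemma}
\begin{proof}
We induct on the number of rungs. Let $m$ be a point of $\sigma$. If $m$ is in the flat of $A_0$, let $\sigma'$ be the constant subpath at $m$. Otherwise let $\sigma'$ be the escape containing $m$. Say that $\sigma'$ has length $\ell'$ and runs from $B_0$ to $B_1$. There is $m'\in[B_0,B_1]$ with:
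\[d(m,m')\leq\ell'-(1-2\delta)|\xi(B_1-B_0)|\]
Indeed, this follows by induction if $m$ is in the interior of an escape, and is immediate otherwise.

Put $w_0:=B_0-A_0$, $w_1:=A_1-B_1$, and $E:=|\xi(w_0)|+|\xi(w_1)|$. Note that $\|w_0\|+\|w_1\|\leq\ell-\ell'$. Let $m''$ be the point of the wall with the same $\xi$--coordinate as $m'$. The wall has slope at most $1$, so:
\[d(m',m'')\leq\max_i\delta\bigl(|\zeta(w_i)|+|\xi(w_i)|\bigr)\leq\ell-\ell'-(1-2\delta)E\]
The $\xi$--coordinate of the broken line $A_0B_0B_1A_1$ has total variation $E+|\xi(B_1-B_0)|$, and it takes the value $\xi(m'')$. Hence:
\[2\,d(m'',[A_0,A_1])\leq E+|\xi(B_1-B_0)|-\|A_1-A_0\|\]
Since $\frac12\leq1-2\delta$, the three estimates add up to the claim.
\end{proof}

\begin{thm}\label{thm:shortcut}
If $p\leq q$ then $G_{p,q}$ is strongly shortcut.
\end{thm}
\begin{proof}
If $p<q$, take $a$ and $b$ orthogonal, of lengths $1$ and $\sqrt{q^2-p^2}$. Then $x,y,z$ have equal lengths, so $G_{p,q}$ is $\CAT(0)$ \cite[II.11]{BH} and Theorem~\ref{thm:hoda} applies.

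Let $p=q$, and suppose a cone of $X$ contains an isometrically embedded circle. Lifting a fine inscribed polygon gives loops $\gamma$ in $X$, of arbitrarily large length $2R$, along which distance in $X$ differs from distance in $\gamma$ by at most $\delta R/2$.

Choose a vertex $v$ such that, for each edge at $v$, at most half of $\gamma$ lies beyond the midpoint of that edge. Then $\gamma$ meets $X_v$, and each escape of $\gamma$ from $X_v$ has length $\ell\leq R+1$. The endpoints of such an escape are at distance at least $\ell-2-\delta R/2$. By Lemma~\ref{lem:narrow}, $\gamma$ lies within $3\delta R$ of $X_v$ when $R$ is large.

Take six equally spaced points of $\gamma$ and move them at most $3\delta R$ into $X_v$. The norm $\|w\|_1:=\max_\pm|\xi\pm\delta\zeta|$ satisfies $\|w\|\leq\|w\|_1\leq\|w\|/(1-\delta)$. So the $\|\cdot\|_1$--distances between the new points differ by at most $9\delta R$ from the original distances in $\gamma$. Two of the three antipodal pairs have their distances realized by the same functional $\chi=\xi\pm\delta\zeta$. Label them so that $\chi(A-A')$ and $\chi(B-B')$ are at least $R-9\delta R$. Then:
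\[2R-18\delta R\leq\chi(A-B')+\chi(B-A')\leq2\bigl(\tfrac23R+9\delta R\bigr)\]
This is false for $\delta=1/100$. Now apply Theorem~\ref{thm:hoda}.
\end{proof}

\section{The idea of the proof that asymptotic cones are contractible}\label{sec:idea}

\subsection{The snowflake case}
When $p>q$, Proposition~\ref{prop:profile} shows that $|w|$ is comparable to $\|w\|^{1/\alpha}$ for long vectors, so $X$ is tame. A straight segment in a flat becomes a non-rectifiable arc in the cone. Nevertheless, \eqref{eq:eta} says that a weighted average moves little when its weights change, and Lemma~\ref{lem:convex} says that it moves little when its points move to a nearby flat. The retraction uses only these two facts.

\subsection{The general case}
We return to the notation of Section~\ref{sec:model}.

{\bf Step 1, Balanced groups are tame:} With virtually cyclic edge groups, a long escape that neither branches nor turns gains nothing from its length. So after its displacement is scaled down, most of its rungs can be discarded.

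{\bf Step 2, Simple connectivity forces tameness:} Two escapes through different edges form a commutator loop. Subdividing the loop cuts one of the two displacements into short pieces.

{\bf Step 3, Tameness gives a retraction:} We push finitely many nearby points into a common flat and average them there.

\section{Reduction to tameness}\label{sec:tame}

\subsection{Balanced groups}
Let $\sim$ be the equivalence relation on $\coprod_vV_v$ generated by $w\sim gw$ for $g\in G$ and $w\sim\phi_ew$ for $w\in V_e$. To \emph{transport} a vector along an edge path of $T$ is to apply the maps $\phi_e$ successively, provided that they are defined. Thus $w\sim w'$ if and only if $w$ can be transported to a vector of $Gw'$.

Let $a$ be an infinite order element of a vertex group. The points of $T$ fixed by some nontrivial power of $a$ form a subtree $T_a$. For each vertex $v\in T_a$, some power $a^N$ translates $X_v$ by a nonzero vector $Nw_v$. This defines $w_v$, and $\phi_ew_v=w_{v'}$ for each edge $e$ of $T_a$ from $v$ to $v'$.

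Call an edge $e$ \emph{exponential} if for every $k\geq1$ there is an $e$--escape of length $O(k)$ whose displacement has norm at least $2^k$. The base $2$ can be replaced by any number greater than $1$.

\begin{lemma}\label{lem:unbalanced}
If $G$ is not balanced, then $w\sim\lambda w$ for some $w\neq0$ and $|\lambda|\neq1$, and there is an exponential edge $e$ at a vertex $v$ with $G_e\neq G_v$.
\end{lemma}
\begin{proof}
Suppose $ga^mg^{-1}=a^n$, with $a$ of infinite order and $0<|m|<|n|$. Comparing translation lengths in $T$ shows that $a$ fixes a vertex. The tree $T_a$ is $g$--invariant, and $n\,w_{gv}=m\,gw_v$ for $v\in T_a$. So $w_v\sim(m/n)w_v$, and $g$ fixes no vertex of $T_a$. Hence $g$ has an axis in $T_a$, along which $\|w_{g^kv}\|=|m/n|^k\|w_v\|$.

The lattices $\Lambda_v$ are uniformly discrete and come from subgroups of bounded index, so no nontrivial power of $a$ fixes a forward ray of the axis. Thus some forward edge $e$ of the axis, at $v$ say, has $G_e\neq G_v$.

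Take a path of length $O(k)$ that starts with a rung over $e$, ends in $X_{g^kv}$, and projects to $[v,g^kv]$ without backtracking. Shifting its part in each flat $X_{v'}$ by $|n/m|^kw_{v'}$ gives another path of the same length. The two paths end at points of $X_{g^kv}$ that differ by a vector of norm $\|w_v\|$. Joining them gives an $e$--escape with displacement $|n/m|^kw_v$.
\end{proof}

\begin{lemma}\label{lem:transport}
Suppose $G$ is balanced and its edge groups are virtually cyclic. There is $K\geq1$ such that $w\sim w'$ implies $|w|\leq|w'|+K$ and $\|w\|\leq K\|w'\|$.
\end{lemma}
\begin{proof}
We first show that $w\sim\lambda w$ with $w\neq0$ implies $|\lambda|=1$. Say that $w\in V_v$ is transported to $\lambda gw$ along a path from $v$ to $gv$. If the path is trivial, use that $G_v$ acts by isometries. Otherwise $w$ spans the line $V_e$ of the first edge, so after rescaling it is the translation vector of some $a\in G_e$.

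Two elements of a vertex group that act by parallel nonzero translations have a common nontrivial power. So if $v'\in T_a$ and $w_{v'}\in V_{e'}$ for an edge $e'$ at $v'$, then $e'$ lies in $T_a$. Hence the whole path lies in $T_a$, and $w_{gv}=\lambda gw$. As $gag^{-1}$ translates $X_{gv}$ by $gw$, the same fact gives $ga^mg^{-1}=a^n$ with $m=\lambda n\neq0$. Therefore $|\lambda|=1$.

Now let $0\neq w\sim w'$, and let $e_1\cdots e_k$ be a shortest path transporting $w$ into $\pm Gw'$. Let $w_i\in V_{e_i}$ be the successive vectors. If $e_j=ge_i$ with $i<j$, then $w_j$ is a multiple of $gw_i$, so $w_j=\pm gw_i$. Then $e_1\cdots e_{i-1}(g^{-1}e_j)\cdots(g^{-1}e_k)$ is a shorter such path. So $k$ is at most the number of orbits of edges, and the lemma follows from \eqref{eq:cross}.
\end{proof}

\begin{proposition}\label{prop:balanced}
If $G$ is balanced and its edge groups are virtually cyclic, then $X$ is tame.
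\end{proposition}
\begin{proof}
Put $\nu(w):=\inf\{|w'|:w'\sim w\}$. By Lemma~\ref{lem:transport}, $\nu(w)\leq|w|\leq\nu(w)+K$, and:
\begin{equation}\label{eq:nu}
\nu(\theta w)\leq\nu(w)+K\|\theta w-w\|\qquad\text{for }\theta\in\R
\end{equation}
Each $V_v$ contains only finitely many distinct subspaces $V_e$. So there is $c\geq1$ with $\|w\|\leq c\|w-w'\|$ whenever $w\in V_e$ and $w'\in V_{e'}$ are linearly independent vectors of one $V_v$.

Fix $\eps>0$. Call an escape \emph{long} if its length is at least $4K/\eps$. By Lemma~\ref{lem:scaling} there is $D\geq1$ such that segments and short escapes have displacement of norm at most $D$ times their length. Let $|\lambda|\leq\eps/(2cKD)$. We claim that a long escape of length $\ell$ and displacement $w$ satisfies:
\[\nu(\lambda w)\leq\eps\ell-2K\]

We induct on the number of rungs. The interior has displacement $w'\sim w$. Write $w'=w_0+w_1+\dots+w_k$, where $w_1,\dots,w_k$ are the displacements of the long escapes in the interior, of lengths $\ell_1,\dots,\ell_k$, and $w_0$ comes from the other pieces, of total length $\ell_0$. Then $\|w_0\|\leq D\ell_0$ and $\sum\ell_i\leq\ell$. There are three cases.
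\begin{itemize}
\item If $k\geq2$, then $\nu(\lambda w')\leq|\lambda w'|\leq\eps\ell_0+\sum_{i=1}^k(\eps\ell_i-K)\leq\eps\ell-2K$.
\item If $k=1$ and $w'$ is a multiple of $w_1$, then \eqref{eq:nu} gives $\nu(\lambda w')\leq\eps\ell_1-2K+K\|\lambda w_0\|\leq\eps\ell-2K$.
\item Otherwise $\|w'\|\leq c\|w_0\|$, so $\nu(\lambda w')\leq\eps\ell/2\leq\eps\ell-2K$.
\end{itemize}
This proves the claim. Hence $|\lambda w|\leq\eps\ell$ for every escape, long or short, and all edges are tame.
\end{proof}

\subsection{Commutator loops}
Say that a loop $\gamma$ in $X$ \emph{splits} into loops $\gamma_1,\dots,\gamma_N$ if each rung is traversed the same number of times, counted with sign, by $\gamma$ as by the $\gamma_j$ together. We use two standard facts.
\begin{enumerate}
\item[(a)] Suppose the cone with scaling sequence $(s_n)$ is simply connected, the loops $\gamma_n$ have length $O(s_n)$, and $\eps>0$. Then there is $N$ such that almost every $\gamma_n$ splits into $N$ loops of length at most $\eps s_n$.
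\item[(b)] If the Dehn function of $G$ is polynomially bounded, then loops split into polynomially many loops of bounded length.
\end{enumerate}
For (a), translate the loops near the base point, fill their limit by a disk, and lift a fine grid in the disk to $X$; compare \cite{Pap}. For (b), approximate the loop by a word and use a van Kampen diagram.

\begin{lemma}\label{lem:commutator}
Let $e\neq e'$ be edges at $v$. There is a constant $B$ with the following property. Given an $e$--escape and an $e'$--escape of length at most $\ell$, with displacements $w$ and $w'$, there is a loop $\gamma$ of length at most $B\ell$ such that if $\gamma$ splits into $N$ loops of length at most $D$, then:
\[\min\{|w/N|,|w'/N|\}\leq B(D+1)\]
\end{lemma}
\begin{proof}
Fix $o\in X_v$. The elements of $G_e$ that translate $X_v$ act cocompactly on $X_e$, and likewise for $e'$. So we may move both escapes to start boundedly close to $o$. We may also choose $g\in G_e$ and $g'\in G_{e'}$ that translate $X_v$ by vectors $u$ and $u'$ boundedly close to $w$ and $w'$. Adding segments of bounded length turns the escapes into paths $\sigma$ from $o$ to $go$ and $\sigma'$ from $o$ to $g'o$. Let $\gamma$ follow $\sigma$ and $g\sigma'$, and then $g'\sigma$ and $\sigma'$ in reverse.

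For any loop $\beta$, let $\partial\beta$ be the $0$--chain in $X_e$ recording, with signs, the rungs over $e$ that $\beta$ traverses. Its coefficients sum to zero, because $T$ is a tree. Neither $\sigma'$ nor $g\sigma'$ crosses $e$, since $ge'\neq ge=e$. So if the $e$--escape starts at $x$, then $\partial\gamma$ is $[x]-[x+w]$ when $g'e\neq e$, and otherwise it is:
\[[x]-[x+w]+[x+w+u']-[x+u']\]

Suppose $\gamma$ splits into $\gamma_1,\dots,\gamma_N$. Consider the equivalence relation on $X_e$ generated by lying in the support of a common $\partial\gamma_j$. On the class of $x$ the coefficients of each $\partial\gamma_j$ sum to zero, so those of $\partial\gamma$ do too. The class therefore contains $x+w$ or $x+u'$. A shortest chain of relations uses each $\gamma_j$ at most once. So $w$ or $u'$ is a sum of $N$ vectors $y_j-x_j$ with $d(x_j,y_j)\leq D$. By Lemma~\ref{lem:convex}, $|w/N|$ or $|u'/N|$ is at most $C_1D+\kappa$.
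\end{proof}

\begin{corollary}\label{cor:exponential}
Let $e$ be an exponential edge at $v$. If $G_e\neq G_v$, or if there is a second exponential edge at $v$, then no asymptotic cone of $G$ is simply connected and the Dehn function of $G$ is not polynomially bounded.
\end{corollary}
\begin{proof}
If $g\in G_v\setminus G_e$ then $ge$ is a second exponential edge. So Lemmas~\ref{lem:commutator} and \ref{lem:scaling} give loops $\gamma_k$ of length $O(k)$ for which any splitting into $N$ loops of length at most $D$ satisfies:
\[2^k/N\leq C_0^{B(D+1)}B(D+1)\]
With $D$ constant this contradicts the conclusion of (b). With $k=\lceil s_n\rceil$ and $D=\eps s_n$, for small $\eps$, it contradicts the conclusion of (a).
\end{proof}

Exponential lower bounds on Dehn functions for groups of this kind go back to Gersten \cite{Ger92}; for tubular groups see also \cite[Section~6.1]{MP}.

\begin{corollary}\label{cor:tameedge}
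If every asymptotic cone of $G$ is simply connected, then every edge $e$ at a vertex $v$ with $G_e\neq G_v$ is tame.
\end{corollary}
\begin{proof}
If not, there are $\eps>0$, numbers $\lambda_n\to0$, and $e$--escapes $\sigma_n$ of length $s_n$ and displacement $w_n$ such that $|\lambda_nw_n|>\eps s_n$. By Lemma~\ref{lem:scaling}, $s_n\to\infty$. Fix $g\in G_v\setminus G_e$ and apply Lemma~\ref{lem:commutator} to $\sigma_n$ and $g\sigma_n$. By (a), for each $\eps'>0$ there is $N$ such that $|w_n/N|\leq B(\eps's_n+1)$ for almost every $n$. But $|\lambda_nw_n|\leq C_0|w_n/N|$ for large $n$, which is a contradiction when $\eps'$ is small.
\end{proof}

\subsection{Simply connected cones}
\begin{proposition}\label{prop:necessary}
If every asymptotic cone of $G$ is simply connected, then $X$ is tame.
\end{proposition}
\begin{proof}
Call an edge $e$ at $v$ \emph{full} if $G_e=G_v$. Collapsing a full edge that is not a loop in the quotient graph deletes a vertex group that is contained in another. By Lemma~\ref{lem:growth} this does not affect tameness, so we may assume that all full edges project to loops. Fix a vertex $v$ and put $r:=\dim V_v$. We may assume $r\geq1$. We show that the paths with endpoints in $X_v$ form a tame family.

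{\bf Step 1, Full loops act by lattice automorphisms:} Let $e$ be a full edge from $v$ to $tv$. Then $\phi_e$ is a bijection $X_v\to X_{tv}$. Put $M_t:=\phi_e^{-1}t\in\GL(V_v)$. Given a path with endpoints in $X_v$ and displacement $w$, we can translate it by $t^{\pm1}$ and add a rung at each end to get one with displacement $M_t^{\pm1}w$.

The affine map $t^{-1}\phi_e$ carries the action of $G_v$ on $X_v$ to that of its subgroup $t^{-1}G_vt$. Comparing covolumes gives $|\det M_t^{-1}|=[G_v:t^{-1}G_vt]$. If this exceeded $1$, then $M_t^{-1}$ would have spectral radius greater than $1$. Iterating the construction above, starting from a suitable segment, would show that the edge from $v$ to $t^{-1}v$ is exponential. Its stabilizer is $t^{-1}G_vt\neq G_v$, contrary to Corollary~\ref{cor:exponential}. So $t$ normalizes $G_v$, the edge $\bar e$ is full, and $M_t\Lambda_v=\Lambda_v$.

The stable letters of the full loops at $v$ generate a free group $F$. Its Cayley tree $T_0$ is the maximal subtree that contains $v$ and consists of full edges. We obtain a representation $g\mapsto M_g$ of $F$ in $\GL(\Lambda_v)\cong\GL_r(\Z)$. By \eqref{eq:cross}:
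\begin{equation}\label{eq:Mg}
|M_gw|\leq|w|+(\kappa+2)|g|_F
\end{equation}
For fixed $g$ we also have $|M_gw|=O(|w|)$, by \eqref{eq:Mg} if $|w|\geq1$, and because $\|w\|\leq C_0|w|$ otherwise.

{\bf Step 2, The representation is virtually unipotent:} Suppose some $M_g$ has an eigenvalue off the unit circle. Its determinant is $\pm1$, so both $M_g$ and $M_g^{-1}$ have spectral radius greater than $1$. We may take $g$ cyclically reduced. Then the first edges of $[v,gv]$ and $[v,g^{-1}v]$ are distinct and exponential, contrary to Corollary~\ref{cor:exponential}.

By Kronecker's theorem all eigenvalues are therefore roots of unity, and only finitely many characteristic polynomials occur. Choose a prime modulo which these stay distinct. The kernel $F'\leq F$ of reduction modulo this prime has finite index and acts by unipotent matrices. Let $A_1,\dots,A_m$ be the logarithms of the matrices of a finite symmetric generating set of $F'$. By Kolchin's theorem, any product of $r$ of the $A_j$ is zero.

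{\bf Step 3, Shrinking displacements:} Fix $\eps\in(0,1)$. Implied constants below do not depend on $\eps$. Take a path of length $\ell\geq1$ with endpoints in $X_v$ and displacement $w$. Cut it into rungs over $T_0$, segments in flats over $T_0$, and escapes through edges that leave $T_0$. These escapes form a tame family by Corollary~\ref{cor:tameedge}. Identifying the flats over $T_0$ by the maps $\phi_e$, we get
\[w=\sum_iM_{h_i}M_{f_i}w_i.\]
Here $h_i\in F'$ has length $O(\ell)$, the $f_i$ lie in a fixed finite set of coset representatives, and the $w_i$ are displacements of paths from a fixed tame family, of total length at most $\ell$.

Expanding a product of $O(\ell)$ exponentials gives $M_{h_i}=\sum_\pi c_{i,\pi}\ell^{\deg\pi}\pi$, where $\pi$ runs over the monomials in the $A_j$ of degree less than $r$, and $c_{i,\pi}=O(1)$. Hence:
\[w=\sum_\pi\ell^{\deg\pi}\pi u_\pi\qquad\text{where}\quad u_\pi:=\sum_ic_{i,\pi}M_{f_i}w_i\]
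By tameness, $|\lambda u_\pi|\leq\eps\ell$ for all $|\lambda|$ below a threshold that depends only on $\eps$.

For an integer $n\geq1$, the matrix $nA_j=\log e^{nA_j}$ is a linear combination of the matrices $e^{knA_j}$, $0\leq k<r$, with coefficients independent of $n$. By \eqref{eq:Mg} and Lemma~\ref{lem:scaling}, $|nA_ju|=O(|u|+n)$ for all $u$. Iterating, $|n^{\deg\pi}\pi u|=O(|u|+n)$. Apply this with $n:=\lceil\eps\ell\rceil$ and $u:=\lambda(\ell/n)^{\deg\pi}u_\pi$. Since $\ell/n\leq1/\eps$, we get $|\lambda w|=O(\eps\ell+1)$ for all $|\lambda|$ below a threshold that depends only on $\eps$. Remark~\ref{rem:tame} finishes the proof.
\end{proof}

\section{Constructing retractions}\label{sec:retract}

In this section $X$ is tame and $T$ contains a ray. All points of $X$ that we consider lie in flats.

\subsection{Flowing towards an end}
The ray determines an end of $T$. Assign integer \emph{levels} to the vertices so that the neighbor of a vertex in the direction of this end is one level higher, and its other neighbors are one level lower. Flats and their points inherit levels.

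Let $x$ have level $j$. For integers $i\geq j$, let $F_i(x)$ be the flat of level $i$ on the ray from the flat of $x$ to the end. For every integer $i$, let $h_x(i)$ be the distance from $x$ to the union of the flats of level at least $i$. This is $0$ for $i\leq j$ and $d(x,F_i(x))$ for $i\geq j$. Extend $h_x$ to $\R$ by linear interpolation. It is continuous, non-decreasing, and unbounded, and:
\begin{equation}\label{eq:hlip}
|h_x(u)-h_{x'}(u)|\leq d(x,x')
\end{equation}
If $h_x(u)>0$ then $u>j$, and we put $F_u(x):=F_{\lfloor u\rfloor}(x)$. A path from $x$ that is shorter than $h_x(u)$ never rises above level $\lfloor u\rfloor$. Therefore:
\begin{equation}\label{eq:sameflat}
d(x,x')<h_x(u)\implies h_{x'}(u)>0\text{ and }F_u(x')=F_u(x)
\end{equation}

With $\eta$ as in \eqref{eq:eta}, put $\mu(t):=t+2\eta(\sqrt t)+2C_0\sqrt t$ for $t\in[0,1]$. This function is non-decreasing and tends to $0$ with $t$.

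\begin{lemma}[Tracks]\label{lem:track}
For every $x$ and $r>0$ there are a map $c\colon\R\to X$ and a continuous non-decreasing function $m\colon\R\to[0,1]$, vanishing near $-\infty$, such that:
\begin{enumerate}
\item $d(x,c(u))\leq C_0r$ for all $u$;
\item $c(u)\in F_u(x)$ whenever $0<h_x(u)<r$;
\item $d(c(u),c(u'))\leq r\,\mu(|m(u)-m(u')|)+1$ for all $u,u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j$ be the level of $x$, and let $k\geq j$ be the largest integer with $h_x(k)<r$. Take a path of length less than $r$ from $x$ to $F_k(x)$. For $j\leq i<k$, let $b_i\in F_i(x)$ and $a_{i+1}\in F_{i+1}(x)$ be the ends of its first rung between these flats. Put $a_j:=x$ and $\ell_i:=d(a_i,b_i)+1$, so that $\sum\ell_i<r$.

Define $c(i+\theta):=a_i+\theta(b_i-a_i)$ for $j\leq i<k$ and $0\leq\theta<1$. Let $c=x$ on $(-\infty,j]$ and $c=a_k$ on $[k,\infty)$. Let $m$ have slope $\ell_i/r$ on $[i,i+1]$ and be locally constant outside $[j,k]$. Item (1) follows from Lemma~\ref{lem:scaling}. Item (2) holds because $0<h_x(u)<r$ implies $j<u<k+1$.

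For (3) we may assume $j\leq u\leq u'\leq k$. Put $t:=m(u')-m(u)$. The integers cut $[u,u']$ into unit intervals, which together contribute at most $tr$ to the distance, and at most two shorter intervals. If one of the latter has length $\theta$ and lies in $[i,i+1]$, then $\theta\ell_i\leq tr$. So $\theta\leq\sqrt t$ or $\ell_i\leq\sqrt t\,r$. By \eqref{eq:eta} it contributes at most $\eta(\theta)\ell_i\leq(\eta(\sqrt t)+C_0\sqrt t)r$, plus $1$ for a rung if it ends at an integer. Only the first of the two can end at an integer.
\end{proof}

\subsection{Averaging}
\begin{thm}\label{thm:retract}
There is a constant $C$ with the following property. If $Y$ is an asymptotic cone of $X$ and $Z$ is a metric space containing $Y$ isometrically, then there is a continuous retraction $R\colon Z\to Y$ with $d(R(z),z)\leq C\,d(z,Y)$ for all $z$.
\end{thm}
\begin{proof}
Put $\rho(z):=d(z,Y)$. Since $Y$ is complete, $\rho$ is positive off $Y$. Choose a locally finite partition of unity $(\psi_i)$ on $Z\setminus Y$ such that $\psi_i$ is supported in an open ball $B(z_i,\rho_i/2)$, where $\rho_i:=\rho(z_i)$. Choose $y_i\in Y$ with $d(z_i,y_i)<3\rho_i/2$. Call $i$ \emph{active} at $z$ if $\psi_i(z)>0$. In that case:
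\begin{equation}\label{eq:active}
\rho_i/2<\rho(z)<3\rho_i/2\qquad\text{and}\qquad d(z,y_i)<4\rho(z)
\end{equation}

Represent $y_i$ by a sequence $(x_{i,n})$. We suppress the index $n$ except in $s_n$. Let $c_i$ and $m_i$ be given by Lemma~\ref{lem:track} for $x_i$ and $r=30\rho_is_n$. Define a \emph{clock}:
\[H_i(u):=h_{x_i}(u)/s_n+\rho_im_i(u)\]
It is continuous, non-decreasing, unbounded, and zero near $-\infty$. So for each $z\notin Y$ and each $n$ we can choose a time $u=u(z)$ with:
\begin{equation}\label{eq:stop}
\sum_i\psi_i(z)H_i(u)=10\rho(z)
\end{equation}

{\bf Step 1, Defining $R$:} Fix $z\notin Y$ and write $\rho=\rho(z)$. By \eqref{eq:active}, for almost every $n$ we have $d(x_i,x_j)<8\rho s_n$ for all active $i$ and $j$. Since $\rho_im_i<2\rho$ for active $i$, the weighted mean of the numbers $h_{x_i}(u)/s_n$ lies in $(8\rho,10\rho]$. In particular one of them exceeds $8\rho$ and one is at most $10\rho$. By \eqref{eq:sameflat} and \eqref{eq:hlip}, the flats $F_u(x_i)$ for active $i$ are all defined and equal, and:
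\begin{equation}\label{eq:window}
0<h_{x_i}(u)<18\rho s_n<30\rho_is_n\qquad\text{and}\qquad H_i(u)<20\rho
\end{equation}
By Lemma~\ref{lem:track}(2) the points $c_i(u)$ lie in this common flat, so we can form:
\[R_n(z):=\sum_i\psi_i(z)\,c_i(u(z))\]

Put $C':=60C_0+8$. For active $i$ and $j$, Lemma~\ref{lem:track}(1) gives $d(c_j(u),x_i)\leq C'\rho s_n$. So $d(R_n(z),x_i)\leq C_1C'\rho s_n$ by Lemma~\ref{lem:convex}. The sequence $R_n(z)$, defined for almost every $n$, thus represents a point $R(z)\in Y$ with $d(R(z),z)\leq(C_1C'+4)\rho(z)$. Let $R$ be the identity on $Y$. The last inequality shows that $R$ is continuous at points of $Y$.

{\bf Step 2, Continuity off $Y$:} Fix $z\notin Y$ and let $z'\to z$. We may assume that every index active at $z$ is active at $z'$, and that the indices active at $z'$ lie in a fixed finite set. Write $\lambda_i:=\psi_i(z)$, $\lambda_i':=\psi_i(z')$, $u:=u(z)$, and $u':=u(z')$. The following estimates hold for almost every $n$.

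The clocks are monotone, so no two of the differences $H_i(u')-H_i(u)$ have opposite signs. By \eqref{eq:stop} at $z$ and $z'$, and \eqref{eq:window} at $z'$:
\begin{align*}
\sum_i\lambda_i|H_i(u')-H_i(u)|&=\Bigl|\sum_i\lambda_iH_i(u')-10\rho(z)\Bigr|\\
&\leq20\rho(z')\sum_i|\lambda_i-\lambda_i'|+10|\rho(z')-\rho(z)|=:\Delta
\end{align*}
The number $\Delta$ does not depend on $n$ and tends to $0$ as $z'\to z$. Both summands of $H_i$ are monotone, so $|m_i(u')-m_i(u)|\leq\Delta/(\lambda_i\rho_i)$ for $i$ active at $z$.

The points $c_i(u')$, for $i$ active at $z'$, lie in one flat, so $P:=\sum_i\lambda_ic_i(u')$ is defined. For small $\Delta$, Lemma~\ref{lem:convex} and Lemma~\ref{lem:track}(3) give:
\[d(R_n(z),P)\leq C_1\max_{\lambda_i>0}\Bigl(30\rho_is_n\,\mu\Bigl(\frac{\Delta}{\lambda_i\rho_i}\Bigr)+1\Bigr)\]
Fixing an index $j$ active at $z$, we have $R_n(z')-P=\sum_i(\lambda_i'-\lambda_i)(c_i(u')-c_j(u'))$. So \eqref{eq:eta} gives:
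\[d(P,R_n(z'))\leq2C'\rho(z')s_n\sum_i\eta(|\lambda_i'-\lambda_i|)\]
Divide both estimates by $s_n$ and pass to the $\omega$--limit. The resulting bound on $d(R(z),R(z'))$ tends to $0$ as $z'\to z$.
\end{proof}

\section{Proof of the main theorem and closing remarks}\label{sec:closing}

\subsection{Proof of the main theorem}
\begin{thm}\label{thm:main}
For the fundamental group $G$ of a finite graph of finitely generated virtually abelian groups, conditions (1)--(3) of the introduction are equivalent. If the edge groups are virtually cyclic, then conditions (1)--(6) are equivalent.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:growth}, (3) says that $X$ is tame. So (1) implies (3) by Proposition~\ref{prop:necessary}.

Assume (3). If $G$ fixes a vertex of $T$ then it is virtually abelian, and its cones are homeomorphic to Euclidean spaces. Otherwise $T$ contains the axis of some element. Then Theorem~\ref{thm:retract} shows that each cone $Y$ of $X$ is a retract of $\ell^\infty(Y)$, and hence an absolute retract. Explicitly, $(y,\lambda)\mapsto R((1-\lambda)y+\lambda y_0)$ contracts $Y$ to any point $y_0$. So (3) implies (2), which implies (1).

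Clearly (1) implies (5), and it implies (6) by \cite{Gro,Pap}. Each of (5) and (6) implies (4), by Lemma~\ref{lem:unbalanced} and Corollary~\ref{cor:exponential}. Finally, if the edge groups are virtually cyclic then (4) implies (3) by Proposition~\ref{prop:balanced}.
\end{proof}

\begin{corollary}\label{cor:snowflake}
For all positive integers $p$ and $q$, every asymptotic cone of $G_{p,q}$ is an absolute retract. The same holds for $\Gamma$, and for the groups $G_{r,P}$ of \cite{BBFS}.
\end{corollary}
\begin{proof}
Use the notation of Section~\ref{sec:shortcut}. For $G_{p,q}$, the only relations $\sim$ between distinct vectors of $\R^2$ are among $\theta x$, $\theta y$, and $\theta z$ for a common $\theta$. For $\Gamma$ we must add $\theta b$. These vectors are pairwise independent when $\theta\neq0$, so the groups are balanced by Lemma~\ref{lem:unbalanced}. The groups $G_{r,P}$ are tubular and have polynomially bounded Dehn functions \cite{BBFS}.
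\end{proof}

\begin{corollary}\label{cor:quadratic}
The group $\Gamma$ has quadratic Dehn function and contractible asymptotic cones, but is not strongly shortcut.
\end{corollary}
\begin{proof}
The vertex group is undistorted by \eqref{eq:distortion}. Munro and Petyt \cite[Section~6.1]{MP} show that a tubular group with undistorted vertex groups has at most quadratic Dehn function, and $\Gamma$ is not hyperbolic. The rest is Corollary~\ref{cor:snowflake} and Theorem~\ref{thm:circles}.
\end{proof}

\subsection{Closing remarks}
The following questions are not settled here.
\begin{enumerate}
\item For edge groups of higher rank our criterion is metric rather than algebraic. Is it still equivalent to having a polynomially bounded Dehn function?
\item Which tubular groups are strongly shortcut? The groups $G_{1,1}$ and $\Gamma$ show that the Dehn function does not decide this.
\item Is being a strongly shortcut group invariant under quasi-isometry \cite[Section~9, Question~4]{CHW}? In particular, can a group quasi-isometric to $\Gamma$ be strongly shortcut?
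\end{enumerate}

\end{document}
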